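\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*),wide,labelindent=0pt}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Pointwise Spectral Asymptotics up to the Boundary\\ and Maximal Growth of Eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the ball is the only convex domain in $\bR^d$, $d\ge2$, with real-analytic boundary whose Dirichlet or Neumann eigenfunctions attain the universal bound $\|\phi\|_\infty\le C\lambda^{(d-1)/2}\|\phi\|_2$. In every such domain the spectral function $e(x,y,\lambda)$ obeys the Weyl law with remainder $o(\lambda^{d-1})$ at interior points, on and off the diagonal, unless both $x$ and $y$ lie in an exceptional set. This set has at most two points, and it has two only for a prolate spheroid.

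Both results rest on estimates which hold uniformly up to the boundary of an arbitrary smooth compact manifold. The tools are rescaling, propagation of singularities and a variational method for billiards.
\end{abstract}

\section{Introduction}

\paragraph{Asymptotics away from the boundary.}
Let $X$ be a compact connected Riemannian manifold of dimension $d\ge2$, with smooth boundary $Y$ and interior $X^\circ$. Let $A\ge0$ be its Dirichlet or Neumann Laplacian, $P=A^{1/2}$, and $\phi_j$ a real orthonormal basis with $P\phi_j=\mu_j\phi_j$. The spectral function is
\[
e(x,y,\lambda)=\sum_{\mu_j\le\lambda}\phi_j(x)\phi_j(y).
\]
By L.~H\"ormander \cite{H68}, away from $Y$ it is known up to $O(\lambda^{d-1})$. In a Euclidean domain the main term is the Weyl expression
\begin{equation}\label{weyl}
e^\W(x,y,\lambda)=(2\pi)^{-d}\int_{|\xi|\le\lambda}e^{i\langle x-y,\xi\rangle}\,d\xi .
\end{equation}
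The companion estimate is
\begin{equation}\label{sup}
|\phi_j(x)|\le C(1+\mu_j)^{(d-1)/2}.
\end{equation}

On closed manifolds, $O$ can be improved to $o$ if few geodesics from $x$ return to $x$. This is due to Yu.~Safarov \cite{Sa} and C.~Sogge and S.~Zelditch \cite{SZ1} on the diagonal, and to Y.~Canzani and B.~Hanin \cite{CH} off it. For eigenfunctions it suffices that few geodesics return with almost their initial direction \cite{STZ}; see also \cite{SZ2,Ga,CG}. Even so, many analytic closed manifolds have eigenfunctions of maximal growth, for instance all spheres of revolution.

\paragraph{Asymptotics up to the boundary.}
Estimate \eqref{sup} holds up to $Y$ \cite{Gr,So,Xu}. V.~Ivrii \cite{Iv} gave off-diagonal asymptotics near $Y$ with remainder $O(\lambda^{d-1})$, apart from a small gap when $d=2$. He discussed the improvement to $o(\lambda^{d-1})$ for closed manifolds. With a boundary present, improvements are known at interior points \cite{SV} and for the Cauchy data of eigenfunctions on a concave boundary \cite{SZ3}.

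This leaves two questions. Does the improvement hold uniformly up to an arbitrary smooth boundary? And which Euclidean domains satisfy its assumptions? We start with the first.

A \emph{ray} is a unit speed generalized geodesic in the sense of Melrose and Sj\"ostrand \cite{MS}. Rays may graze $Y$, glide along it, or branch. Let $S_x$ be the unit sphere in $T_xX$ if $x\in X^\circ$, and the open inward hemisphere if $x\in Y$. A ray \emph{leaves $x$ in the direction} $\omega\in S_x$ at the time $t$ if it is then at $x$ with right derivative $\omega$. We write $|\cdot|$ for the measure on $S_x$ and define two subsets of $S_x$:
\begin{itemize}
\item $\omega\in\cL_{x,y}$ if some ray leaving $x$ in the direction $\omega$ reaches $y$ at a later time;
\item $\omega\in\cR_x$ if, for each $\epsilon>0$, some ray leaving $x$ in the direction $\omega$ later leaves $x$ in a direction $\omega'$ with $|\omega-\omega'|<\epsilon$.
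\end{itemize}
Clearly $\cR_x\subset\cL_{x,x}$. Fix an even real $\bar\chi\in C_0^\infty((-1,1))$ equal to $1$ on $[-\frac12,\frac12]$. The \emph{Tauberian expression} is
\begin{equation}\label{taub}
e^\T_T(x,y,\lambda)=\frac1\pi\int\bar\chi(t/T)\,\frac{\sin\lambda t}{t}\,\cos(tP)(x,y)\,dt .
\end{equation}
It depends only on the geometry within distance $T$ of $x$, and it vanishes if $\dist(x,y)>T$.

\begin{theorem}\label{thm1}
Let $\lambda_n\to\infty$, $\delta_n\to0$ and $x_n\to x\in X$. Let $u_n$ be a combination of the $\phi_j$ with $|\mu_j-\lambda_n|\le\delta_n$, and $\|u_n\|_{L^2}\le1$. Then for every $k\ge0$
\[
\limsup_{n\to\infty}\lambda_n^{-k-(d-1)/2}\,|\nabla^ku_n(x_n)|\le C|\cR_x|^{1/2},
\]
where $C$ depends only on $X$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $K\subset X\times X$ be compact, and suppose that
\begin{equation}\label{hyp}
|\cR_x|\cdot|\cR_y|=0,\qquad|\cL_{x,y}|\cdot|\cL_{y,x}|=0\qquad\text{for all }(x,y)\in K.
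\end{equation}
Then for every $T>0$, uniformly on $K$,
\begin{equation}\label{asT}
e(x,y,\lambda)=e^\T_T(x,y,\lambda)+o(\lambda^{d-1}).
\end{equation}
\end{theorem}

\paragraph{Convex domains.}
Our main results answer the second question for convex analytic domains, in every dimension. They contain no dynamical assumption.

\begin{theorem}\label{thm3}
Let $X\subset\bR^d$, $d\ge2$, be a compact convex domain with real-analytic boundary. Let $\phi$ denote an $L^2$-normalized Dirichlet or Neumann eigenfunction, $P\phi=\lambda\phi$.
\begin{enumerate}
\item If $X$ is not a ball, then as $\lambda\to\infty$
\begin{equation}\label{small}
\sup_X\bigl(|\phi|+\lambda^{-1}|\nabla\phi|\bigr)=o(\lambda^{(d-1)/2}).
\end{equation}
Moreover $\|\phi\|_{L^p}=o(\lambda^{(d-1)/2-d/p})$ for $p>8$ if $d=2$, for $p>5$ if $d=3$, and for $p>4$ if $d\ge4$.
\item If $X$ is a ball, all these estimates fail for the radial eigenfunctions. Estimate \eqref{small} still holds outside any neighbourhood of the centre.
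\end{enumerate}
\end{theorem}

Call $x\in X^\circ$ \emph{focal} if every ray from $x$ passes through $x$ between its second and third reflections. Let $\cF$ be the set of focal points. A \emph{diameter} is a chord of maximal length.

\begin{theorem}\label{thm4}
Let $X$ be as in Theorem~\ref{thm3}.
\begin{enumerate}
\item A focal point lies on every diameter, and $\#\cF\le2$. Equality holds if and only if $Y$ is a prolate spheroid (a non-circular ellipse if $d=2$). In that case $\cF$ consists of the foci.
\item Asymptotics \eqref{asT} holds uniformly on every compact $K\subset X\times X$ disjoint from $\cF\times\cF$.
\item If in addition $K$ contains no pair $(x,x)$ with $x\in Y$, then uniformly on $K$
\begin{equation}\label{asW}
e(x,y,\lambda)=e^\W(x,y,\lambda)+o(\lambda^{d-1}).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For convex analytic domains the two-term Weyl law for the counting function is due to D.~Vassiliev, who showed that periodic billiards have measure zero; see \cite{SV}. That fact concerns almost every $x$. Theorems~\ref{thm3} and~\ref{thm4} concern every $x$. We know of no earlier classification of this kind for domains.
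\item There is an infinite-dimensional family of convex analytic domains with a focal point; see Remark~\ref{final}(i). So a non-looping criterion would not suffice for Theorem~\ref{thm3}.
\end{enumerate}
\end{remark}

\paragraph{Ideas of proofs. I.}
In Section~\ref{s2} we rescale $u_n$ at $x_n$ to the wavelength. The limit is a superposition of plane waves with a density $\gamma\in L^2(\bS^{d-1})$. The directions tangent to $Y$ have measure zero, so they contribute nothing and no parametrix is needed for them. For real $u_n$ the density is determined by its values on the inward hemisphere. There we bound it by the flux of $u_n$ along rays from $x$, which adapts an idea of J.~Galkowski \cite{Ga}. The a priori bound uses a Morawetz multiplier as in \cite{PV}, after doubling $X$ as in \cite{SS}.

\paragraph{Ideas of proofs. II.}
In Section~\ref{s3} we show that a set of non-returning rays carries no flux, because its translates in time are almost orthogonal. Arguments of this type occur in \cite{STZ,CG}.

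\paragraph{Ideas of proofs. III.}
Section~\ref{s4} contains the geometry. If a positive measure of rays from $x$ returns after $k$ reflections, then by analyticity all rays do, and all these loops have the same length. The longest inscribed loop with $k$ vertices is one of them. So \emph{every} loop is longest. This forces every ray from $x$ to approach the diameters, which excludes recurrence unless $X$ is a ball. To count the focal points we use the Peierls barrier and the Lax--Oleinik operator of Aubry--Mather theory \cite{Ma,Fa}. We prove everything we need about them.

\section{Rescaling method}\label{s2}

Throughout, $h=\lambda^{-1}\le1$ and $\|\cdot\|$ is the $L^2$ norm. A real function $u$ is \emph{admissible} if it is a combination of the $\phi_j$ with $\lambda/2\le\mu_j\le2\lambda$, and
\[
\|u\|\le1,\qquad\|(P-\lambda)u\|\le1 .
\]
For such $u$ we have $\|(h^2A-1)u\|\le3h\|(P-\lambda)u\|$.

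\subsection{Energy in small balls}

\begin{proposition}\label{morrey}
If $u$ is admissible, $x\in X$ and $r\ge h$, then
\[
\int_{B(x,r)}\bigl(u^2+h^2|\nabla u|^2\bigr)\le Cr .
\]
\end{proposition}

\begin{proof}
Near $Y$ take boundary normal coordinates. Extend the metric evenly across $Y$. Extend $u$ oddly in the Dirichlet case and evenly in the Neumann case. After multiplication by a fixed cut-off we have a compactly supported $u\in H^2(\bR^d)$ with
\begin{equation}\label{eq}
-\partial_j(g^{jk}\partial_ku)-\lambda^2u=F,\qquad\|u\|+h\|\nabla u\|+h\|F\|\le C,
\end{equation}
where the $g^{jk}$ are Lipschitz. The same holds in interior charts. By an affine change of the coordinates $z$ we may assume that $x=0$ and $g^{jk}(0)=\delta_{jk}$. For a constant $R\ge1$ let
\[
M=\sup_{r\ge Rh}r^{-1}\int_{|z|<r}\bigl(u^2+h^2|\nabla u|^2\bigr)<\infty .
\]
Let $r\ge Rh$ and $\varrho=(r^2+|z|^2)^{1/2}$. Multiply \eqref{eq} by $\nabla\varrho\cdot\nabla u+\frac12u\Delta\varrho$ and integrate. The term with $\lambda^2$ drops out. With subscripts denoting derivatives,
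\begin{multline*}
\int F\bigl(\nabla\varrho\cdot\nabla u+\tfrac12u\Delta\varrho\bigr)\\
=\int g^{jk}\varrho_{jl}u_ku_l-\frac12\int\varrho_l(\partial_lg^{jk})u_ju_k+\frac12\int g^{jk}(\Delta\varrho)_j\,u\,u_k .
\end{multline*}
We have $|\nabla^m\varrho|\le C_m\varrho^{1-m}$, $(\varrho_{jl})\ge r^2\varrho^{-3}I$ and $|g^{jk}-\delta_{jk}|\le C\varrho$. Hence
\[
r^{-1}\int_{|z|<2r}|\nabla u|^2\le Ch^{-2}+C\int\varrho^{-2}|u||\nabla u| .
\]
Summing over dyadic annuli, we bound the last integral by $CM/(hr)\le Ch^{-2}M/R$.

Next multiply \eqref{eq} by $\zeta(z/r)u$, where $\zeta\ge0$ equals $1$ for $|z|\le1$ and is supported in $\{|z|<2\}$. This gives
\[
\int_{|z|<r}u^2\le Ch^2\int_{|z|<2r}\bigl(|\nabla u|^2+r^{-2}u^2\bigr)+Ch\le Cr(1+M/R).
\]
So $M\le C(1+M/R)$, with $C$ independent of $R$. For a large $R$ we get $M\le C$. The case $h\le r\le Rh$ follows from the case $r=Rh$.
\end{proof}

\subsection{Limit profile}

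Embed $X$ in a closed Riemannian manifold of the same dimension. Let $\lambda_n\to\infty$, $x_n\to x\in X$, and let $u_n$ be admissible for $\lambda=\lambda_n$. We often write $h$ for $\lambda_n^{-1}$. Identify the tangent spaces near $x$ with $\bR^d$ by a smooth orthonormal frame, and set
\[
v_n(z)=h^{(d-1)/2}u_n\bigl(\exp_{x_n}(hz)\bigr).
\]

\begin{proposition}\label{profile}
There are a subsequence and $\gamma\in L^2(\bS^{d-1})$, with $\|\gamma\|\le C$ and $\gamma(-\theta)=\overline{\gamma(\theta)}$, such that
\begin{equation}\label{herg}
v_n(z)-v(z)\to0,\qquad v(z)=\int_{\bS^{d-1}}e^{i\langle z,\theta\rangle}\gamma(\theta)\,d\theta .
\end{equation}
The convergence is with all derivatives, uniformly for bounded $z$ in the domain of $v_n$. We call $\gamma$ the \emph{profile} of the subsequence.
\end{proposition}

\begin{proof}
Along a subsequence, the rescaled domains converge locally smoothly to $\bR^d$ or to a half-space. The rescaled metrics converge to the Euclidean one.

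Proposition~\ref{morrey} gives $\int_{|z|<R}v_n^2\le CR$ for $R\ge1$. Each function $4^{-m}(h^2A)^mu_n$ is admissible and satisfies the boundary condition, so its rescaling obeys the same bound. Local elliptic estimates, up to the boundary, now bound all derivatives of $v_n$ on bounded sets. Take a convergent subsequence, with limit $v$.

The rescaling of $(h^2A-1)u_n$ has $L^2$ norm $O(h^{1/2})$. Therefore $(\Delta+1)v=0$. In the case of a half-space $v$ satisfies the Dirichlet or Neumann condition, and we extend it by reflection.

In either case $v$ is a real solution in $\bR^d$ with
\[
\limsup_{R\to\infty}R^{-1}\int_{|z|<R}v^2\le C .
\]
By the theorem of Agmon and H\"ormander \cite{AH}, \cite[Theorem 7.1.27]{H}, such a solution has the form \eqref{herg} with $\|\gamma\|\le C'$. The symmetry of $\gamma$ holds because $v$ is real.
\end{proof}

The same elliptic estimates give $|u|\le Ch^{(1-d)/2}$ for all admissible $u$. So we recover the known bound
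\begin{equation}\label{cluster}
\sum_{|\mu_j-\lambda|\le1}\phi_j(y)^2\le C(1+\lambda)^{d-1}\qquad(y\in X,\ \lambda\ge0).
\end{equation}

We now bound the profile by a quantity measured at a fixed distance from $x$. Identify vectors with covectors. Let $E\subset S_x$ be compact. For small $r>0$, the geodesics of length $2r$ from $x$ with directions near $E$ lie in $X^\circ$, except possibly for their initial point. Let $\Lambda_r(E)$ be the set of velocity vectors, at times $s\in[r,2r]$, of the geodesics with directions in $E$.

A \emph{test operator} is an $h$-pseudodifferential operator with a compactly supported symbol and with kernel supported in a fixed compact subset of $X^\circ\times X^\circ$.

\begin{proposition}\label{flux}
Let the test operator $B$ equal the identity microlocally near $\Lambda_r(E)$. Then, along a subsequence with profile $\gamma$,
\[
\|\gamma\|_{L^2(E)}\le C\limsup_{n\to\infty}\Bigl(r^{-1/2}\|Bu_n\|+r^{1/2}\|(P-\lambda_n)u_n\|\Bigr),
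\]
where $C$ does not depend on $E$, $r$ or $B$.
\end{proposition}

\begin{proof}
Let $a\in C^\infty(\bS^{d-1})$ be supported so close to $E$ that $B$ is the identity near $\Lambda_r(\supp a)$. Let $(\varrho,\omega)$ be geodesic polar coordinates centred at $x_n$. The volume element is $J\,d\varrho\,d\omega$, where $J/\varrho^{d-1}$ is smooth and equals $1$ at $\varrho=0$.

Fix a smooth increasing $\beta$ with $\beta=0$ on $(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. For $R\ge1$ set
\[
w=J^{-1/2}e^{i\varrho/h}a(\omega),\qquad\psi(\varrho)=\beta(\varrho/Rh)-\beta(\varrho/r),\qquad w_s=s^{-1}\beta'(\varrho/s)\,w .
\]
For large $n$ we have $\psi w\in C_0^\infty(X^\circ)$. When $x\in Y$, this is because the distance to $Y$ increases along the geodesics in question.

In polar coordinates the Laplacian is $J^{-1}\partial_\varrho J\partial_\varrho$ plus an angular operator with coefficients $O(\varrho^{-2})$. Also $\psi'w=w_{Rh}-w_r$ and $\psi''=O(\varrho^{-2})$. Hence
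\[
(h^2A-1)(\psi w)=-2ih(w_{Rh}-w_r)+O_a\bigl(h^2\varrho^{-2}J^{-1/2}\bigr),
\]
with the error supported in $\{Rh\le\varrho\le2r\}$.

Pair this identity with $u_n$ and divide by $h$. By Proposition~\ref{morrey} and the Cauchy--Schwarz inequality, the part of the error with $s\le\varrho\le2s$ contributes at most $C_ah/s$. Summing over dyadic $s\ge Rh$, and using $\|\psi w\|\le(2r)^{1/2}\|a\|$, we obtain
\begin{equation}\label{green}
|\langle u_n,w_{Rh}\rangle|\le|\langle u_n,w_r\rangle|+Cr^{1/2}\|a\|\,\|(P-\lambda_n)u_n\|+C_a/R .
\end{equation}

The semiclassical wave front set of $w_r$ lies in $\Lambda_r(\supp a)$. So $B^*w_r=w_r+O(h^\infty)$, and
\[
|\langle u_n,w_r\rangle|\le Cr^{-1/2}\|a\|\,\|Bu_n\|+o(1).
\]
On the left of \eqref{green}, substitute $\varrho=hs$. By Proposition~\ref{profile},
\[
\lim_{n\to\infty}\langle u_n,w_{Rh}\rangle=\iint v(s\omega)\,R^{-1}\beta'(s/R)\,s^{(d-1)/2}e^{-is}\,\bar a(\omega)\,ds\,d\omega .
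\]
By stationary phase, uniformly in $\theta$ and with a constant $c_d\ne0$,
\[
s^{(d-1)/2}\int e^{is\langle\omega,\theta\rangle}\bar a(\omega)\,d\omega=c_de^{is}\bar a(\theta)+\bar c_de^{-is}\bar a(-\theta)+O_a(s^{-1}).
\]
Therefore the last limit equals $c_d\int\gamma\bar a\,d\theta+O_a(1/R)$. In \eqref{green} let $n\to\infty$ and then $R\to\infty$. Finally let $a$ tend to $1_E\gamma$ in $L^2$.
\end{proof}

\section{Microlocal methods}\label{s3}

\subsection{Propagation}

We use two facts from \cite{MS}; see also \cite[Chapter 24]{H} and \cite{Va}. First, any sequence of rays of bounded length has a subsequence converging to a ray. Second, for a solution of the wave equation with the Dirichlet or Neumann condition, the wave front set up to the boundary is a union of maximal generalized bicharacteristics. We need them in the following standard form.

\begin{proposition}\label{prop}
Let $\Lambda$ be a compact set of unit vectors over $X^\circ$ and let $I\subset\bR$ be compact. The following estimates hold for all test operators $B$ with symbols supported in a sufficiently small neighbourhood of $\Lambda$.
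\begin{enumerate}
\item Suppose no ray of length $|t|$, $t\in I$, both starts and ends in $\Lambda$. Then $\|B\cos(tP)B^*\|=O(h^\infty)$, uniformly for $t$ near $I$.
\item Suppose no ray which passes through $\Lambda$ at time $0$ is at the point $y\in X$ at a time $t\in I\cup(-I)$. Then $\|B\cos(tP)\delta_{y'}\|=O(h^\infty)$, uniformly for $t\in I$ and $y'\in X$ near $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the first fact the assumptions persist when $\Lambda$, $I$ and $\{y\}$ are slightly enlarged. Let $Q$ be a classical pseudodifferential operator of order $0$, compactly supported in $X^\circ$. Take it equal to the identity in a conic neighbourhood of $\Lambda$ and microsupported in a slightly larger one.

By the second fact, for any distribution $w$, the function $Q^*\cos(tP)Qw$ is smooth for $t$ near $I$ in case (i). In case (ii), $\cos(tP)Qw$ is smooth up to the boundary near $I\times\{y\}$. By the closed graph theorem these maps are bounded from $H^{-N}$ to continuous functions, for every $N$.

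It remains to note that $B^*=QB^*+O(h^\infty)$ as a map from $L^2$ to $C_0^\infty(X^\circ)$, and that $\|B^*\|_{L^2\to H^{-N}}=O(h^N)$. In case (ii) we then pass to the adjoint.
\end{proof}

\subsection{Spectral estimates}

\begin{proposition}\label{recur}
In the setting of Proposition~\ref{profile}, suppose that $\|(P-\lambda_n)u_n\|\to0$. Then $\gamma=0$ almost everywhere on $S_x\setminus\cR_x$.
\end{proposition}

\begin{proof}
For $m\ge1$ consider the set of $\omega\in S_x$ for which no ray leaving $x$ in the direction $\omega$ later leaves $x$ in a direction $\omega'$ with $|\omega-\omega'|<1/m$. Its complement is $\sigma$-compact, since limits of rays are rays. These sets cover $S_x\setminus\cR_x$. Cut each into Borel pieces of diameter less than $1/m$. By inner regularity it suffices to prove that $\gamma=0$ on a compact set $E$ such that
\begin{equation}\label{wand}
\text{no ray leaves $x$ twice with directions in $E$.}
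\end{equation}

Fix a small $r<1$. Suppose a ray of length at least $1$ starts and ends in $\Lambda_r(E)$. Prolong it backwards to $x$ along the geodesic. The resulting ray contains two different geodesic segments leaving $x$ with directions in $E$, contrary to \eqref{wand}.

Fix $N$ and apply Proposition~\ref{prop}(i) with $I=\{\pm1,\dots,\pm N\}$. Choose $B$ equal to the identity near $\Lambda_r(E)$, with $\|B\|\le2$ for small $h$. Let $\chi\in C_0^\infty((0,\infty))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[\frac12,2]$. Put
\[
B_j=B\chi(hP)e^{ijP},\qquad j=1,\dots,N .
\]
Since $\chi(-hP)=0$,
\[
\chi^2(hP)e^{itP}=\frac1\pi\int\widehat{\chi^2}(s)\cos\bigl((t+hs)P\bigr)\,ds .
\]
Hence $\|B_jB_k^*\|=O(h^\infty)$ for $j\ne k$, while $\|B_jB_j^*\|\le4$. It follows that
\[
\sum_{j=1}^N\|B_ju_n\|^2\le4+o(1).
\]
On the other hand $\|B_ju_n-e^{ij\lambda_n}Bu_n\|\le2j\|(P-\lambda_n)u_n\|\to0$. Thus $\limsup\|Bu_n\|^2\le4/N$. Proposition~\ref{flux} gives $\|\gamma\|_{L^2(E)}\le C(rN)^{-1/2}$, and $N$ is arbitrary.
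\end{proof}

\begin{proposition}\label{nonfocal}
Let $f$ be real with $\hat f\in C_0^\infty(\bR\setminus0)$. Suppose that $|\cL_{x,y}|=0$, $(x_n,y_n)\to(x,y)$ and $\lambda_n\to\infty$. Then
\[
\sum_jf(\mu_j-\lambda_n)\phi_j(x_n)\phi_j(y_n)=o(\lambda_n^{d-1}).
\]
\end{proposition}

\begin{proof}
By \eqref{cluster}, for a small constant $c>0$ the functions
\[
u_n=c\,h^{(d-1)/2}\sum_{\lambda_n/2\le\mu_j\le2\lambda_n}f(\mu_j-\lambda_n)\phi_j(y_n)\phi_j
\]
are admissible. Removing the restriction on $\mu_j$, or adding $f(-\mu_j-\lambda_n)$ to $f(\mu_j-\lambda_n)$, changes $u_n$ by $O(h^\infty)$ in the sup norm. In particular
\begin{equation}\label{un}
u_n=\frac c\pi\,h^{(d-1)/2}\int\hat f(t)e^{-it\lambda_n}\cos(tP)\delta_{y_n}\,dt+O(h^\infty).
\end{equation}
We must show that $v_n(0)\to0$. It suffices to prove that the profile $\gamma$ of any subsequence vanishes.

Let $\omega^*=-\omega$ if $x\in X^\circ$, and let $\omega^*$ be the mirror image of $-\omega$ if $x\in Y$. This is a measure-preserving involution of $S_x$. If a ray leaves $x$ in the direction $\omega$, then the reversed ray leaves $x$ in the direction $\omega^*$.

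Let $E\subset S_x$ be a compact set disjoint from $\cL_{x,y}\cup\cL_{x,y}^*$. Let $r$ be small, with $2r<\dist(0,\supp\hat f)$. A ray passing through $\Lambda_r(E)$ at time $0$ cannot be at $y$ at a time $t$ with $|t|>2r$. For $t>0$ this would give a direction in $E\cap\cL_{x,y}$, and for $t<0$ a direction in $E\cap\cL_{x,y}^*$.

By \eqref{un} and Proposition~\ref{prop}(ii), $\|Bu_n\|\to0$ for some $B$ equal to the identity near $\Lambda_r(E)$. Proposition~\ref{flux} gives $\|\gamma\|_{L^2(E)}\le Cr^{1/2}$. Letting $r\to0$ and exhausting $S_x$, we find $\gamma=0$ almost everywhere on $S_x$. By the symmetry of $\gamma$, it vanishes almost everywhere on the sphere.
\end{proof}

\section{Variational method}\label{s4}

In this section $X\subset\bR^d$ is compact and convex, $Y$ is real-analytic, and $D$ is the diameter of $X$. We repeatedly use that an analytic function on a connected manifold vanishes identically if it vanishes on a set of positive measure.

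\subsection{Returning rays}

By analyticity and compactness, every line has finite order of contact with $Y$. In particular $X$ is strictly convex. When the order of contact is finite, a generalized bicharacteristic is determined by any one of its points \cite{MS}, \cite[\S24.3]{H}. By convexity the geodesics of $Y$ are rays, so they are the only rays which are tangent to $Y$ somewhere. Hence a ray which meets $X^\circ$ is an ordinary billiard trajectory, with transversal reflections that do not accumulate.

The billiard map $b$ sends an oriented chord $(p,q)$, with $p\ne q$ in $Y$, to the next chord $(q,p')$. It is an analytic diffeomorphism. It satisfies $\iota b\iota=b^{-1}$, where $\iota(p,q)=(q,p)$.

For $\omega\in S_x$ let $(p_0,p_1)$ be the chord through $x$ with direction $\omega$, and let $(p_k,p_{k+1})=b^k(p_0,p_1)$. Each $p_k$ is an analytic function of $\omega$ on the connected manifold $S_x$. For $x\in X^\circ$ let $\Gamma_x$ be the set of oriented chords through $x$.

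\begin{proposition}\label{analytic}
\begin{enumerate}
\item If $y\in[p_k,p_{k+1}]$ for a set of $\omega\in S_x$ of positive measure, then this holds for all $\omega\in S_x$. If $|\cL_{x,y}|>0$, it holds for some $k\ge1$.
\item If $x\in Y$, then $|\cL_{x,y}|=0$ for all $y\in X$.
\item If $x\in X^\circ$ and $b^k\Gamma_x\subset\Gamma_x$, then $b^k\Gamma_x=\Gamma_x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $y\in X$ the condition is the analytic equation $(y-p_k)\wedge(p_{k+1}-p_k)=0$. At most one direction reaches $y$ at a positive time along the initial chord, so we may take $k\ge1$.

(ii) Suppose that $|\cL_{x,y}|>0$, and take $k$ from (i). By strict convexity and compactness, the length of a chord tends to $0$ if and only if its angle with $Y$ at either end does. So, as $\omega$ approaches a tangent direction, $p_j(\omega)\to x$ for each fixed $j$. Thus $y=x$.

A chord meets $Y$ only at its ends, so for each $\omega$ we have $x=p_k$ or $x=p_{k+1}$. By analyticity, $p_m(\omega)=x$ identically for some $m\ge1$. By the law of reflection, the length of the polygon $p_0p_1\dots p_m$ has zero derivative in $\omega$. It is therefore a positive constant. But it tends to $0$ as $\omega$ becomes tangent, a contradiction.

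(iii) Since $\iota\Gamma_x=\Gamma_x$, we also have $b^{-k}\Gamma_x=\iota b^k\iota\Gamma_x\subset\Gamma_x$.
\end{proof}

\subsection{Longest loops}

For $x\in X^\circ$ and $p,q_0,\dots,q_n\in Y$ put
\[
\rho_x(p)=|p-x|,\qquad\cA(q_0,\dots,q_n)=\sum_{j=0}^{n-1}\bigl(D-|q_j-q_{j+1}|\bigr).
\]
Every term of $\cA$ is non-negative.

\begin{proposition}\label{calib}
Let $x\in X^\circ$ and $b^k\Gamma_x=\Gamma_x$ with $k\ge1$. Let $n$ be a positive multiple of $k$. Then
\begin{equation}\label{sub}
\rho_x(q_0)-\rho_x(q_n)\le\cA(q_0,\dots,q_n)\qquad\text{for all }q_0,\dots,q_n\in Y,
\end{equation}
and for every $\omega\in S_x$
\begin{equation}\label{equal}
\rho_x(p_1)-\rho_x(p_{n+1})=\cA(p_1,\dots,p_{n+1}).
\end{equation}
\end{proposition}

\begin{proof}
Let $L_n(q_1,\dots,q_n)$ be the length of the closed polygon $x\,q_1\dots q_n\,x$. Consider a point of $Y^n$ where $L_n$ is maximal.

Consecutive vertices of this polygon are distinct. Indeed, if $q_j=q_{j+1}$, then moving $q_{j+1}$ off the segment between its two neighbours increases the length. So $L_n$ is smooth at the maximum and its differential vanishes there. This is the law of reflection at each $q_j$. Hence
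\begin{equation}\label{maxray}
\text{every maximizer of $L_n$ is $(p_1(\omega),\dots,p_n(\omega))$ for some $\omega$.}
\end{equation}
So far we have not used the hypothesis on $x$.

By the hypothesis, $x\in[p_n,p_{n+1}]$ for \emph{every} $\omega$. Thus every polygon $x\,p_1\dots p_n\,x$ obeys the law of reflection, and its length has zero derivative in $\omega$. This length is a constant $\ell_n$. By \eqref{maxray}, $\ell_n=\max L_n$.

Cutting a loop at its returns to $x$ gives $\ell_n=(n/k)\ell_k$. Every side has length at most $D$, and we may go back and forth along a diameter. So $(n-1)D\le\ell_n\le(n+1)D$. Letting $n\to\infty$ we find $\ell_k=kD$. Therefore
\begin{equation}\label{nD}
L_n(p_1,\dots,p_n)=\max L_n=nD\qquad\text{for all }\omega .
\end{equation}
Since $|p_n-x|=|p_n-p_{n+1}|-\rho_x(p_{n+1})$, this is \eqref{equal}.

To prove \eqref{sub}, choose $\omega$ with $p_1(\omega)=q_n$. The polygon $x\,q_0\dots q_n\,p_2\dots p_k\,x$ has $n+k$ vertices on $Y$. By \eqref{nD}, its part from $q_n$ to $x$ has length $kD-\rho_x(q_n)$, and
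\[
\rho_x(q_0)+\sum_{j<n}|q_j-q_{j+1}|+kD-\rho_x(q_n)\le(n+k)D .
\]
This is \eqref{sub}.
\end{proof}

Let $Z\subset Y$ be the set of endpoints of diameters. A diameter is normal to $Y$, so each $c\in Z$ has a unique opposite endpoint $c'$. Define
\begin{gather*}
\sigma_c(p)=\inf\{\cA(q_0,\dots,q_n):\ q_0=p,\ q_n=c,\ n\ge2\text{ even}\},\\
\cT f(p)=\inf_{q\in Y}\bigl(D-|p-q|+f(q)\bigr).
\end{gather*}
The functions $\sigma_c$ are $1$-Lipschitz. The operator $\cT$ commutes with infima and with the addition of constants. We have
\begin{equation}\label{LO}
\cT\sigma_c=\sigma_{c'},\qquad\cT\rho_x=D-\rho_x\quad(x\in X^\circ).
\end{equation}
The first identity holds because appending a diameter to a polygon changes the parity of $n$ and does not change $\cA$. The second is the triangle inequality $|q-x|-|p-q|\ge-|p-x|$, which is an equality when $x\in[p,q]$.

\begin{proposition}\label{two}
Let $x\in X^\circ$ and $b^k\Gamma_x=\Gamma_x$ for some $k\ge1$. Then
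\begin{equation}\label{rep}
\rho_x=\min_{c\in Z}\bigl(\sigma_c+\rho_x(c)\bigr).
\end{equation}
Moreover, $x$ is focal and lies on every diameter.
\end{proposition}

\begin{proof}
A polygon in the definition of $\sigma_c$ can be prolonged along the diameter $[c,c']$, at no cost, until $n$ is a multiple of $2k$. So \eqref{sub} gives $\rho_x\le\sigma_c+\rho_x(c)$ for all $c\in Z$.

Conversely, let $p=p_1(\omega)$. By \eqref{equal} the series $\sum_j(D-|p_j-p_{j+1}|)$ converges, so $|p_j-p_{j+1}|\to D$. Hence $p_{n+1}$ converges to some $c\in Z$ along a sequence of multiples $n$ of $2k$. Replacing $p_{n+1}$ by $c$ changes each side of \eqref{equal} by at most $|p_{n+1}-c|$. In the limit, $\rho_x(p)-\rho_x(c)\ge\sigma_c(p)$. This proves \eqref{rep}.

By \eqref{rep} and \eqref{LO}, $\rho_x=\cT^2\rho_x=\cT(D-\rho_x)$. In other words,
\begin{equation}\label{tri}
\max_{q\in Y}\bigl(|x-p|+|p-q|+|q-x|\bigr)=2D\qquad\text{for every }p\in Y .
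\end{equation}
So every $p\in Y$ is the first vertex of a maximizer of $L_2$. This maximizer obeys the law of reflection, as in \eqref{maxray}. Thus the ray from $x$ through $p$ returns to $x$ after two reflections, and $x$ is focal.

Finally, take $p=c$ and $q=c'$ in \eqref{tri}. We get $|x-c|+|x-c'|\le D$, so $x\in[c,c']$.
\end{proof}

\subsection{Focal points}

\begin{proposition}\label{norec}
\begin{enumerate}
\item If $|\cL_{x,y}|>0$ and $|\cL_{y,x}|>0$, then $x,y\in\cF$.
\item We have $|\cR_x|=0$, unless $X$ is a ball with centre $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Proposition~\ref{analytic}, $x$ and $y$ are interior points, and $b^k\Gamma_x\subset\Gamma_y$, $b^l\Gamma_y\subset\Gamma_x$ for some $k,l\ge1$. So $b^{k+l}$ preserves $\Gamma_x$ and $\Gamma_y$. Apply Proposition~\ref{two}.

(ii) If $x\notin\cF$, then $|\cL_{x,x}|=0$ by (i), and so $|\cR_x|=0$. Let $x\in\cF$, so that $b^2\Gamma_x=\Gamma_x$. Suppose $X$ is not a ball with centre $x$. Then $\rho_x$ is not constant on $Y$, so some ray from $x$ meets $Y$ at a non-right angle. This has two consequences.

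First, $b\Gamma_x\ne\Gamma_x$, and hence $b^j\Gamma_x\ne\Gamma_x$ for all odd $j$. By Proposition~\ref{analytic}, almost every ray from $x$ returns to $x$ only after even numbers of reflections.

Second, for some $\omega$ the chord $[p_1,p_2]$ is not a diameter. So the analytic function $\cA(p_1,p_2,p_3)$ is positive for almost every $\omega$.

Apply \eqref{equal} with $n=2$ at each return to $x$. For almost every $\omega$ we get
\[
\rho_x(p_1)>\rho_x(p_3)\ge\rho_x(p_5)\ge\cdots .
\]
After $2m$ reflections the ray leaves $x$ in the direction of $p_{2m+1}$. By continuity of $\rho_x$, these directions stay away from $\omega$. Thus $\omega\notin\cR_x$.
\end{proof}

\begin{proposition}\label{spheroid}
If $x\ne y$ are focal points, then $Y$ is a prolate spheroid with foci $x$ and $y$.
\end{proposition}

\begin{proof}
Both points lie on every diameter, so the diameter is unique and $Z=\{c,c'\}$. We may assume that $\alpha=|x-c|$ is less than $\beta=|y-c|$. By \eqref{rep},
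\[
\rho_x=\min(\sigma_c+\alpha,\ \sigma_{c'}+D-\alpha),\qquad\rho_y=\min(\sigma_c+\beta,\ \sigma_{c'}+D-\beta).
\]
The analytic function $\rho_y-\rho_x$ takes different values at $c$ and $c'$. So it is not constant on any non-empty open subset of $Y$.

Let $s=\sigma_c-\sigma_{c'}$. On the open set $\{s<D-2\beta\}$ both minima are given by the first entry, so $\rho_y-\rho_x$ is constant there. On the open set $\{s>D-2\alpha\}$ both are given by the second entry, with the same result. Hence these two sets are empty, and on all of $Y$
\[
\rho_x=\sigma_c+\alpha,\qquad\rho_y=\sigma_{c'}+D-\beta .
\]
Now apply \eqref{LO}:
\[
D-\rho_y=\cT\rho_y=\sigma_c+D-\beta=\rho_x+D-\alpha-\beta .
\]
So $\rho_x+\rho_y$ is constant on $Y$.
\end{proof}

\section{Synthesis and final remarks}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Taking real and imaginary parts, we may assume that $u_n$ is real. It is then admissible for large $n$. Pass to a subsequence which realizes the upper limit and has a profile $\gamma$. The upper limit equals $|\nabla^kv(0)|$, which is at most $\int|\gamma|$.

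By Proposition~\ref{recur} and the symmetry of $\gamma$, the profile vanishes almost everywhere outside $\cR_x\cup(-\cR_x)$. Since $\|\gamma\|\le C$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
It suffices to consider sequences $(x_n,y_n)\to(x,y)\in K$ and $\lambda_n\to\infty$. The kernels are symmetric, so we may exchange $x$ and $y$ in either of the two steps below.

Let $\kappa_T(s)=1_{[0,\infty)}(s)-\int_{-\infty}^s\vartheta_T$, where $\hat\vartheta_T(t)=\bar\chi(t/T)$. Then
\[
|\kappa_T(s)|\le C_N(1+T|s|)^{-N},\qquad\hat\kappa_T(t)=\frac{1-\bar\chi(t/T)}{it}.
\]
By \eqref{taub} and \eqref{cluster},
\begin{equation}\label{diff}
(e-e^\T_T)(x,y,\lambda)=\sum_j\kappa_T(\lambda-\mu_j)\phi_j(x)\phi_j(y)+O(\lambda^{-\infty}).
\end{equation}

(a) Assume that $|\cR_x|=0$, and let
\[
m(\delta)=\limsup_{n\to\infty}\lambda_n^{1-d}\sum_{|\mu_j-\lambda_n|\le\delta}\phi_j(x_n)^2 .
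\]
Then $m(\delta)\to0$ as $\delta\to0$. Otherwise, along a subsequence and with some $\delta_n\to0$, the normalizations of $\sum_{|\mu_j-\lambda_n|\le\delta_n}\phi_j(x_n)\phi_j$ would contradict Theorem~\ref{thm1}.

Let $T'\ge1$ and $\delta=T'^{-1/2}$. For $|s|>\delta$ we have $|\kappa_{T'}(s)|\le C_N\delta(1+|s|)^{-N}$. So \eqref{diff}, \eqref{cluster} and the Cauchy--Schwarz inequality give
\begin{equation}\label{long}
\limsup_{n\to\infty}\lambda_n^{1-d}\bigl|(e-e^\T_{T'})(x_n,y_n,\lambda_n)\bigr|\le C\bigl(m(\delta)+\delta\bigr)^{1/2}.
\end{equation}

(b) Assume that $|\cL_{x,y}|=0$. The function $f(s)=(\kappa_T-\kappa_{T'})(-s)$ is real, and $\hat f\in C_0^\infty(\bR\setminus0)$. By \eqref{diff} and Proposition~\ref{nonfocal},
\[
(e^\T_{T'}-e^\T_T)(x_n,y_n,\lambda_n)=o(\lambda_n^{d-1}).
\]
Hence \eqref{long} also holds with $e^\T_T$ in place of $e^\T_{T'}$. Now let $T'\to\infty$.
\end{proof}

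\begin{proof}[Proof of Theorems~\ref{thm3} and~\ref{thm4}]
(a) Theorem~\ref{thm1} and Proposition~\ref{norec}(ii) give \eqref{small} on any compact subset of $X$, provided it omits the centre when $X$ is a ball.

By Smith and Sogge \cite{SS}, $\|\phi\|_{L^q}\le C\lambda^{(d-1)/2-d/q}$ with $q=8$ for $d=2$, $q=5$ for $d=3$, and $q=4$ for $d\ge4$. Interpolation with \eqref{small} gives the $L^p$ estimates.

In a ball centred at $0$, the radial eigenfunctions are multiples of $\Phi(\lambda|x|)$, where $\Phi(s)=s^{1-d/2}J_{d/2-1}(s)$. We have $\Phi(0)\ne0$ and $\|\Phi(\lambda|\cdot|)\|^2\asymp\lambda^{1-d}$. So after normalization they are at least $c\lambda^{(d-1)/2}$ in modulus for $|x|\le c/\lambda$. This proves Theorem~\ref{thm3}.

(b) Theorem~\ref{thm4}(i) follows from Propositions~\ref{two} and~\ref{spheroid}, since a prolate spheroid determines its foci and they are focal. By Proposition~\ref{norec}, condition \eqref{hyp} holds for every pair outside $\cF\times\cF$. So Theorem~\ref{thm2} gives Theorem~\ref{thm4}(ii).

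(c) It suffices to prove \eqref{asW} near each pair $(x,y)\in K$. If $x\ne y$, take $T<|x-y|$. Near this pair $e^\T_T=0$ and $e^\W=O(\lambda^{(d-1)/2})$.

If $x=y\in X^\circ$, take $T<\dist(x,Y)$. Near this pair, finite speed of propagation shows that $e^\T_T$ is the same as for the Laplacian in $\bR^d$. As in \eqref{diff}, with $z$ the difference of the two points,
\begin{align*}
e^\W-e^\T_T&=(2\pi)^{-d}\int\kappa_T(\lambda-|\xi|)e^{i\langle z,\xi\rangle}\,d\xi+O(\lambda^{-\infty})\\
&=(2\pi)^{-d}\lambda^{d-1}\int_{\bS^{d-1}}e^{i\lambda\langle z,\theta\rangle}\hat\kappa_T(\langle z,\theta\rangle)\,d\theta+O(\lambda^{d-2}).
\end{align*}
The last integral vanishes for $|z|\le T/2$. In both cases \eqref{asW} follows from \eqref{asT}.
\end{proof}

\begin{remark}\label{final}
\begin{enumerate}
\item Balls and spheroids are not the only domains with a focal point. We use the classical description of a mirror as an envelope of confocal paraboloids. Let $F$ be analytic on $\bS^{d-1}$ and $C^3$-close to $1$, with $F(\theta)+F(-\theta)=2$. Put
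\[
p(\theta)=-\nabla F-\frac{F^2-|\nabla F|^2}{2F}\,\theta .
\]
This parametrizes a convex analytic hypersurface close to a sphere. Differentiating the identity $|p|-\langle p,\theta\rangle=F$ shows that $p/|p|-\theta$ is normal to it. So the ray from $0$ is reflected at $p(\theta)$ into the direction $\theta$.

Since $\nabla F(-\theta)=\nabla F(\theta)$, this ray next hits $p(-\theta)$ and then returns to $0$. Thus $0$ is focal. For a ball or a spheroid, all the lines $-\nabla F(\theta)+\bR\theta$ would pass through one point, and $F$ would be affine. So every non-affine $F$ gives a domain, other than a ball, with exactly one focal point.

\item Proposition~\ref{norec}(ii) needs both convexity and analyticity. The set $\cR_0$ has interior points for a ball centred at $0$ with a small off-centre ball removed. The same is true for any smooth convex domain whose boundary contains two opposite caps of a sphere centred at $0$.

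\item Our method gives no rate in the $o$-estimates. Near the pairs $(x,x)$ with $x\in Y$, we reduce $e$ to the local expression $e^\T_T$ but do not evaluate it; that expression is the subject of \cite{Iv}. We also do not compute the remainder on $\cF\times\cF$. At the centre of a ball, \eqref{asW} fails by Theorem~\ref{thm3}(ii).
\end{enumerate}
\end{remark}

\end{document}
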